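# Polynomial-time Risk Bounds for High-dimensional Ridge Function Combinations under Arbitrary Input Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $f^\star$ be a linear combination of Lipschitz ridge functions on $[-1,1]^d$, such as a single-hidden-layer network, and let $P$ be an arbitrary unknown distribution on the cube. We are given an unlabeled sample from $P$ and may take $n$ noisy evaluations of $f^\star$ in the cube. We construct a polynomial-time estimator, with a non-adaptive design, for which
$$\mathbb E\|\hat f-f^\star\|^2_{L^2(P)}\le C_q\left(\frac{\log (ed)}{n}\right)^{(1-q)/48}$$
whenever the inner weights are bounded in $\ell_1$ and the outer coefficients are bounded in $\ell_q$ with $q<1$. Nothing is assumed about signs, offsets or angles between units, and the activation functions may be unknown. In particular, every network of polynomial width and polynomially bounded weights can be learned in this way, under every input distribution.

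Conversely, if learning with errors is hard, no polynomial-time procedure has an exponent above $2(1-q)/(2-q)$, even for ramp networks and adaptive designs. The best polynomial-time exponent is therefore of order $1-q$. It vanishes exactly in the convex case $q=1$, where unlimited computation attains the exponent $1/2$ for ramp networks.

## 1. Introduction

A function $f^\star$ on $[-1,1]^d$ is modeled here as a finite or countable combination of ridge functions,
$$f^\star(x)=\beta_0+\sum_{h\ge1}\beta_h\,\phi_h(\theta_h\cdot x).\tag{1}$$
When the $\phi_h$ are shifts and dilations of one activation function, this is a single-hidden-layer network. When they are unknown, it is the projection pursuit model [16]. Error is measured in the norm $\|\cdot\|$ of $L^2(P)$, where $P$ is any distribution on the cube.

Klusowski and Barron [20] proved that, with $\ell_1$ control of the inner and outer parameters, penalized least squares has risk at most a power of $(\log d)/n$. Their bound holds for every $P$ and every arrangement of the $\theta_h$. It does not come with an efficient algorithm, since even the greedy version requires a non-convex $d$-dimensional search at each step. They draw attention to the shortage of procedures that are both feasible and provably accurate. This paper determines for which $\ell_q$ constraints a bound of their kind can be had in polynomial time.

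**Assumption 1.** In (1), each $\phi_h:\mathbb R\to\mathbb R$ is $1$-Lipschitz with $\phi_h(0)=0$, each $\|\theta_h\|_1\le1$, and $\sum_{h\ge0}|\beta_h|\le1$. A response at $x$ is drawn, independently of all else, from a distribution depending on $x$, with mean $f^\star(x)$ and variance at most $1$.

The constants are only a normalization. Consider a network $\sum_kc_k\phi(a_k\cdot x+b_k)$ as in [20], with $|\phi|\le1$, Lipschitz constant $L_1$, $\|a_k\|_1\le v_0$ and noise variance at most $\sigma^2$. It satisfies Assumption 1 after the responses are divided by a known bound $B\ge\max\{\sigma,(1+L_1v_0)\|c\|_1\}$.

Order the terms so that $|\beta_1|\ge|\beta_2|\ge\cdots$, and put
$$t_m=\sum_{h>m}|\beta_h|,\qquad \zeta=\frac{\log(ed)}{n}.$$
For $0<q\le1$, let $\mathcal F_q$ be the class of functions in Assumption 1 with $\sum_{h\ge0}|\beta_h|^q\le1$. The letter $C$ denotes universal constants.

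We distinguish two ways of collecting data. In a *random design*, the $n$ responses are observed at independent draws from $P$. In a *chosen design*, the statistician receives $2n$ unlabeled draws from $P$ and selects $n$ points of the cube at which to observe responses. The second describes a planned experiment, or the distillation of a network from its outputs. In both cases no responses are available once the test point is revealed. A procedure runs in *polynomial time* if fitting $\hat f$ and evaluating it at a point both take time polynomial in $n$ and $d$.

Our conclusions are as follows.

- With a chosen design, one polynomial-time estimator satisfies
$$\mathbb E\|\hat f-f^\star\|^2\le C\log(1/\zeta)\,\inf_{m\ge1}\left\{t_m+m^{1/4}\zeta^{1/48}\right\}\tag{2}$$
for every $P$ and every $f^\star$ in Assumption 1, provided $\zeta\le1/e$. Its design is fixed before any response is seen, and its tuning depends only on $n$ and $d$.

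- For a network with $m$ units, $t_m=0$. Squared error $\epsilon$ is then reached with $\mathrm{poly}(m,B,1/\epsilon)\log(ed)$ responses, so $d$ may be much larger than $n$.

- For $f^\star\in\mathcal F_q$ with $q<1$, and any number of units,
$$\mathbb E\|\hat f-f^\star\|^2\le C_q\,\zeta^{(1-q)/48}.\tag{3}$$

- Under a standard cryptographic assumption, the exponent in (3) has the best possible order in $1-q$, and no positive exponent is possible at $q=1$.

**Table 1.** Exponent of $1/n$ in the risk over $\mathcal F_q$, uniformly in $P$. The upper limits in rows II–IV use Assumption 2 below.

| | Design | Computation | Class | Exponent | Source |
|---|---|---|---|---|---|
| I | random | unlimited | ramps, $q\le1$ | at least $1/2$ | [5] |
| II | random | polynomial | $q\le1$ | $0$ | essentially [19] |
| III | chosen | polynomial | $q<1$ | between $\frac{1-q}{48}$ and $2(1-q)$ | Theorems 1 and 3 |
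| IV | chosen | polynomial | $q=1$ | $0$ | Theorem 1 |

Rows III and IV are the new results. The constant $48$ is not optimized, and we do not determine the exact exponent. The estimator is a truncated weighted sum of responses and is not itself of the form (1).

## 2. How far from optimal?

Call $\alpha\ge0$ *attainable* on a class if, under standard normal noise, some polynomial-time procedure and some constant $C_0$ satisfy
$$\mathbb E\|\hat f-f^\star\|^2\le C_0\,d^{C_0}n^{-\alpha}$$
for all $n$, $d$, $P$ and all $f^\star$ in the class. This definition is generous. It allows a polynomial factor in $d$, and it allows each design point to depend on earlier responses.

**Assumption 2 (learning with errors).** There are an efficiently computable, polynomially bounded modulus $Q=Q(k)\ge8$ and an efficiently samplable integer error $e$ with $|e|\le Q/16$ for which the following holds. Let $s$ be uniform on $\{0,\dots,Q-1\}^k$. No randomized algorithm running in time polynomial in $k$ can distinguish, with non-negligible advantage, independent pairs $(a,\ a\cdot s+e \bmod Q)$ with $a$ uniform from independent uniform pairs.

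Regev [23] derived this assumption from the worst-case quantum hardness of approximating lattice problems within polynomial factors.

**Theorem 1.** *Suppose Assumption 2 holds and $0<q\le1$.*

*(a) With a chosen design, no exponent greater than $2(1-q)/(2-q)$ is attainable on $\mathcal F_q$. This remains true on the finite ramp (ReLU) networks in $\mathcal F_q$.*

*(b) With a random design, no positive exponent is attainable on $\mathcal F_q$. This remains true on its members with one ridge term.*

The proof is in Section 6. Part (b) follows the argument of Klivans and Sherstov [19], and we include it to explain why the design must be chosen. Let $\alpha(q)$ be the supremum of the exponents attainable on $\mathcal F_q$ with a chosen design. Part (a) and (3) give
$$\frac{1-q}{48}\le\alpha(q)\le2(1-q),\qquad 0<q\le1.\tag{4}$$

For ramp networks in $\mathcal F_1$, constrained least squares has risk of order $\sqrt{\zeta}$, whatever the width [5]. Theorem 1 therefore exhibits a computational loss for every $q>2/3$, which adaptive experimentation cannot remove. It also shows that a term such as $t_m$ must appear in (2). A bound on the variation alone controls the statistical difficulty of the problem, but not the computational difficulty.

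The unlabeled sample is needed as well. Without it, a guarantee for every $P$ would be a guarantee at every point of the cube. The single unit $(\theta\cdot x-1/2)_+$ with $\theta\in\{\pm1/d\}^d$ is nonzero only near one unknown vertex, and exponentially many evaluations are needed to find it. See [14] for results of this kind.

## 3. Computational aspects

For random designs, the strongest guarantees concern ramps without offsets and Gaussian inputs. Diakonikolas and Kane [12] learn $m$ such units in time $(dm/\epsilon)^{O(m)}$. Fully polynomial time has recently been reached for positive outer coefficients [11, 27], and polynomial time for a fixed number of negative ones [28].

For chosen designs, Cohen et al. [9] recover one ridge function with nonnegative inner weights, using a number of evaluations logarithmic in $d$. Fornasier, Vybíral and Daubechies [15] treat several smooth terms with linearly independent directions. Chen, Klivans and Meka [8] learn arbitrary ramp networks from exact values, with error measured under the Gaussian distribution. Daniely and Granot [10] recover ramp networks in general position from exact values. Diakonikolas et al. [13] allow arbitrary misspecification under the Gaussian distribution, in time $\mathrm{poly}(d)\,2^{\mathrm{poly}(m/\epsilon)}$. Liu [21] handles general profiles and inexact values when the directions are separated and evaluations may be made throughout $\mathbb R^d$.

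Several of these works recover parameters, which we do not attempt. To our knowledge, no earlier procedure is polynomial in $m$, $d$ and $1/\epsilon$ for all networks, all $P$ and noisy responses, even when the activation is known to be the ramp or the logistic function.

Our construction borrows from several sources.

- Learning from low-rank matrices of function values, without identifying parameters, goes back at least to multiplicity automata [6]. That theory covers exact evaluations of (1) on the vertices of the cube when the weights are small integers. Robust versions for sequence models, based on convex programs, appear in [18, 22].
- Our kernel is a multivariate relative of the Loewner matrix of rational interpolation [3]. It is built from the integrated gradients of [25], and our design points resemble those of mixup [26].
- Estimating gradients after smoothing is used in [13], and estimating them by $\ell_1$ methods in [9].
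- Lemma 2 is a version of the logarithmic factorization bounds for divided differences known in operator theory [1]. Lemma 3 uses the Procrustes description of the Bures–Wasserstein distance [7].
- The lower bound uses signatures to neutralize queries, an idea of Angluin and Kharitonov [2], and the Maurey sampling argument as in [4]. The additional step is to verify a signature by a function of polynomially bounded variation on the solid cube.

## 4. Interpolation algorithm

For a continuously differentiable function $F$, define
$$G(u,w)=\int_0^1\nabla F(\lambda u+(1-\lambda)w)\,d\lambda,\qquad K(x;u,w)=G(u,w)\cdot(u-x).\tag{5}$$
For fixed $u$ and $w$ the kernel $K$ is affine in $x$, so it can be learned by linear regression. It also satisfies
$$K(x;x,w)=0,\qquad K(x;u,x)=F(u)-F(x).\tag{6}$$

Given anchor points $u_1,\dots,u_N$ and a new point $x$, we look for weights $A_i$ summing to one such that $\sum_iA_iK(x;u_i,w)$ nearly vanishes at $w=u_1,\dots,u_N$. The first identity in (6) suggests that such weights exist, because a unit mass at $x$ would serve. If the relation carries over to $w=x$, the second identity gives $\sum_iA_iF(u_i)\approx F(x)$. For ridge combinations, we justify both steps by showing that $K$ is close to having low rank.

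### 4.1 The design

Assume $\zeta\le1/e$ and set
$$\Lambda=\log\frac1\zeta,\quad \eta=\zeta^{1/48},\quad \rho=2\eta\sqrt\Lambda,\quad \delta=\eta^7,\quad N=\lceil\eta^{-5}\rceil,\quad M=\Big\lfloor\frac n{3N^2}\Big\rfloor.\tag{7}$$
If $\rho>1/2$, take $\hat f=0$. Otherwise $\eta\le1/4$, and since $n\ge\eta^{-48}$ we have $M\ge n\eta^{10}/24\ge1$.

From the unlabeled sample take four disjoint groups: anchors $u_1,\dots,u_N$, targets $x_1,\dots,x_N$, and points $X_1,\dots,X_M$ and $X_1',\dots,X_n'$. Let $T$ denote coordinatewise truncation to $[-1,1]$. To *probe* at $p\in\mathbb R^d$ is to observe one response at
$$T\big((1-\rho)p+\eta Z\big),\qquad Z=n^{-1/2}\sum_{t=1}^ng_tX_t',\tag{8}$$
where the $g_t$ are fresh independent standard normal variables. This perturbation smooths each ridge function at a scale proportional to the size of its argument under $P$.

The responses are collected in two steps.

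1. For each $i$, observe $M$ responses at $u_i$ and let $\bar Y_i$ be their mean.
2. For each pair $i,j\le N$ and each $t\le M$, draw a fresh $\lambda$ uniformly from $[0,1]$ and put $p=\lambda u_i+(1-\lambda)u_j$. Probe at $p+\delta u_i$ and at $p+\delta X_t$. Let $\Delta_{ijt}$ be the first response minus the second, divided by $\delta$.

This uses $MN+2MN^2\le n$ responses, all in the cube.

### 4.2 The fit

Let $\mathcal A$ be the set of affine functions whose coefficients, including the intercept, have $\ell_1$ norm at most $2$. For each pair $(i,j)$, choose $\hat K_{ij}\in\mathcal A$ to minimize $M^{-1}\sum_t(\Delta_{ijt}-a(X_t))^2$ over $a\in\mathcal A$, to within $\eta^{12}$.

Call an $N\times N$ matrix a *contraction* if its operator norm is at most one. Write $\|\cdot\|_*$ for the nuclear norm and $\mathbf 1$ for the vector of ones. Choose a contraction $\hat A$ that minimizes, to within $\eta$,
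$$\frac1N\|\hat R(A)\|_*+\frac1N\|A\mathbf 1-\mathbf 1\|_1,\qquad \hat R(A)_{lj}=\sum_iA_{li}\hat K_{ij}(x_l).\tag{9}$$
The prediction at $x_l$ is $\hat y_l=T\big(\sum_i\hat A_{li}\bar Y_i\big)$.

To obtain a function on the whole cube, draw one index $l_0$ uniformly from $\{1,\dots,N\}$. Define $\hat f(x)$ to be the prediction $\hat y_{l_0}$ obtained when $x_{l_0}$ is replaced by $x$. The targets play no part in the design, so this needs no new responses, and
$$\mathbb E\int|\hat f-f^\star|\,dP=\mathbb E\,\frac1N\sum_l|\hat y_l-f^\star(x_l)|.\tag{10}$$

Each regression can be solved by $O(\eta^{-12})$ Frank–Wolfe steps. Problem (9) is convex and $|\hat K_{ij}|\le2$ on the cube, so projected subgradient descent solves it to the stated accuracy in time polynomial in $N$. Fitting and evaluation therefore take $d\cdot\mathrm{poly}(n)$ arithmetic operations.

The next theorem is deterministic. Let $R(A)$ be defined like $\hat R(A)$, with $K(x_l;u_i,u_j)$ in place of $\hat K_{ij}(x_l)$. Put
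$$S(D)_{li}=\sum_jD_{lj}K(x_l;u_i,u_j)-K(x_l;u_i,x_l),$$
$$\kappa^2=\frac1{N^3}\sum_{l,i,j}\big(\hat K_{ij}(x_l)-K(x_l;u_i,u_j)\big)^2,\qquad \kappa_0^2=\frac1N\sum_i(\bar Y_i-F(u_i))^2.$$

**Theorem 2.** *Suppose $F$ is continuously differentiable and $|F|\le1$ on the cube. For every contraction $D$,*
$$\frac1N\sum_l|\hat y_l-F(x_l)|\le\frac{\|R(D)\|_*+\|S(D)\|_*+\|D\mathbf 1-\mathbf 1\|_1}{N}+2N\kappa+\kappa_0+\eta.$$

*Proof.* Let $A$ be a contraction. By the second identity in (6),
$$\sum_iA_{li}\big(F(u_i)-F(x_l)\big)=\sum_jR(A)_{lj}D_{lj}-\sum_iS(D)_{li}A_{li}.$$
The right side is the $l$th diagonal entry of $R(A)D^{\mathsf T}-S(D)A^{\mathsf T}$. The absolute diagonal entries of a matrix sum to at most its nuclear norm, and multiplication by a contraction does not increase that norm. Using $|F|\le1$, we obtain
$$\sum_l\Big|\sum_iA_{li}F(u_i)-F(x_l)\Big|\le\|R(A)\|_*+\|A\mathbf 1-\mathbf 1\|_1+\|S(D)\|_*.\tag{11}$$

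The rows of $A$ have Euclidean norm at most one. By Cauchy–Schwarz, $\|\hat R(A)-R(A)\|_F^2\le N^3\kappa^2$, and hence $\|\hat R(A)-R(A)\|_*\le N^2\kappa$. Applying this to both $\hat A$ and $D$, the choice of $\hat A$ gives
$$\|R(\hat A)\|_*+\|\hat A\mathbf 1-\mathbf 1\|_1\le\|R(D)\|_*+\|D\mathbf 1-\mathbf 1\|_1+2N^2\kappa+N\eta.$$
Insert this in (11) with $A=\hat A$. Since $\hat A$ is a contraction, replacing the $F(u_i)$ by the $\bar Y_i$ changes the left side of (11) by at most $N\kappa_0$. Truncation can only reduce the error. ∎

The matrix $D$ appears only in the analysis, so it may depend on the unknown network.

## 5. Risk bounds

We now state the main result.

**Theorem 3.** *Under Assumption 1, for every distribution $P$ on $[-1,1]^d$ and all $n,d$ with $\zeta\le1/e$, the estimator of Section 4 satisfies*
$$\mathbb E\|\hat f-f^\star\|^2\le2\,\mathbb E\int|\hat f-f^\star|\,dP\le C\log(1/\zeta)\inf_{m\ge1}\left\{t_m+m^{1/4}\zeta^{1/48}\right\}.$$
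*If $f^\star\in\mathcal F_q$ with $0<q<1$, the right side is at most*
$$C\log(1/\zeta)\,\zeta^{(1-q)/(48-36q)}\le C_q\,\zeta^{(1-q)/48}.$$

*Proof.* The first inequality holds because $|\hat f|\le1$ and $|f^\star|\le1$. Fix $m$. We may assume $\rho\le1/2$ and $m\le\eta^{-4}$, since otherwise $\Lambda m^{1/4}\eta\ge1/4$ and the bound is trivial.

**Smoothing the target.** With $X\sim P$ and $g$ standard normal, define
$$\bar s_h^2=\mathbb E(\theta_h\cdot X)^2,\qquad s_h=\max\{\bar s_h,\sqrt\zeta\},\qquad \tau_h=\eta s_h\in[\zeta,\eta],$$
$$\psi_h(a)=\mathbb E\,\phi_h\big((1-\rho)a+\tau_hg\big),\qquad F(x)=\beta_0+\sum_{h\ge1}\beta_h\psi_h(\theta_h\cdot x).\tag{12}$$
The Lipschitz condition and Gaussian integration by parts give
$$|\psi_h'|\le1,\qquad|\psi_h''|\le1/\tau_h.\tag{13}$$
Since $\eta\le\rho$, we have $|F|\le1$ and $|F-f^\star|\le2\rho$ on the cube.

We apply Theorem 2 to this $F$. Lemma 1 gives $\mathbb E\kappa\le C\eta^6$, and clearly $\mathbb E\kappa_0\le M^{-1/2}+2\rho$. Together with (10), this shows that for any contraction $D$ depending on the sample,
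$$\mathbb E\int|\hat f-f^\star|\,dP\le\frac1N\mathbb E\big[\|R(D)\|_*+\|S(D)\|_*+\|D\mathbf 1-\mathbf 1\|_1\big]+C\sqrt\Lambda\,\eta.\tag{14}$$

**Factoring the kernel.** Let $L_h(a,b)=\int_0^1\psi_h'(\lambda a+(1-\lambda)b)\,d\lambda$ be the divided difference of $\psi_h$. It is symmetric and bounded by one, and
$$K(x;u,w)=\sum_{h\ge1}\beta_hL_h(\theta_h\cdot u,\theta_h\cdot w)\,(\theta_h\cdot u-\theta_h\cdot x).$$
By (13), $|\partial_aL_h|\le1/\tau_h$. For $a\ne b$ we also have $\partial_aL_h=(\psi_h'(a)-L_h)/(a-b)$, so $|\partial_aL_h|\le2/|a-b|$. Therefore, for $a,b\in[-1,1]$, both functions
$$a\mapsto L_h(a,b),\qquad a\mapsto aL_h(a,b)$$
are bounded by one and have derivative at most $6/(\tau_h+|a-b|)$ in magnitude.

Lemma 2 now provides a Hilbert space valued map $\Phi_h$ and vectors $\gamma_h(b)$ and $\tilde\gamma_h(b)$, all of norm at most $C\sqrt\Lambda$, such that
$$L_h(a,b)=\langle\Phi_h(a),\gamma_h(b)\rangle,\qquad aL_h(a,b)=\langle\Phi_h(a),\tilde\gamma_h(b)\rangle,$$
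$$\|\Phi_h(a)-\Phi_h(a')\|^2\le2|a-a'|/\tau_h.\tag{15}$$

Fix $h$ and write $a_i=\theta_h\cdot u_i$ and $z_l=\theta_h\cdot x_l$. Define
$$r_l=\sum_iD_{li}\Phi_h(a_i)-\Phi_h(z_l),\qquad e_h^2=\frac1N\sum_l\|r_l\|^2.$$
We have $\langle\Phi_h(z_l),\tilde\gamma_h(a_j)-z_l\gamma_h(a_j)\rangle=0$, which is the first identity in (6) for this term. Hence term $h$ contributes to $R(D)_{lj}$ and $S(D)_{li}$, respectively, the amounts
$$\beta_h\langle r_l,\ \tilde\gamma_h(a_j)-z_l\gamma_h(a_j)\rangle\qquad\text{and}\qquad\beta_h(a_i-z_l)\langle r_l,\gamma_h(a_i)\rangle.$$
The second expression uses the symmetry of $L_h$.

A matrix with entries $\langle v_l,w_j\rangle$ has nuclear norm at most $(\sum_l\|v_l\|^2)^{1/2}(\sum_j\|w_j\|^2)^{1/2}$. Each contribution is a difference of two such matrices, and $|a_i|,|z_l|\le1$. Summing over $h$ gives
$$\frac{\|R(D)\|_*+\|S(D)\|_*}{N}\le C\sqrt\Lambda\sum_{h\ge1}|\beta_h|e_h.\tag{16}$$
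A contraction also acts as a contraction on arrays of Hilbert space vectors. Thus $e_h\le C\sqrt\Lambda$ for every $h$ and every $D$, and the terms with $h>m$ contribute at most $C\Lambda t_m$ to (16).

**Choosing $D$ for the leading terms.** Let $J=\lceil\eta^{-3}m^{-1/2}\rceil$. For $a\in[-1,1]$, put $y=|a|/s_h$ and $j=\lfloor Jy/(1+y)\rfloor$, and round $a$ toward zero to
$$[a]_h=\operatorname{sgn}(a)\,s_h\,\frac j{J-j}.$$
This takes at most $2J-1$ values. With $y'=j/(J-j)$,
$$0\le\frac{y-y'}{(1+y)(1+y')}=\frac y{1+y}-\frac jJ\le\frac1J,$$
so $|a-[a]_h|\le s_h(1+y)^2/J$. When $a=\theta_h\cdot X$ we have $\mathbb Ey^2\le1$. Then (15) yields
$$\mathbb E\|\Phi_h(\theta_h\cdot X)-\Phi_h([\theta_h\cdot X]_h)\|^2\le\frac8{\eta J}.\tag{17}$$

The map
$$\Psi(x)=\Big(1,\ \big(|\beta_h|^{1/2}\Phi_h([\theta_h\cdot x]_h)\big)_{1\le h\le m}\Big)$$
has squared norm at most $C\Lambda$, and its values span a space of dimension at most $2mJ$. Let $D$ be the contraction that Lemma 3 provides for $\Psi$. Let $\tilde e_h$ be defined like $e_h$, with rounded arguments. Lemma 3 states that
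$$\mathbb E\Big[\frac1N\|D\mathbf 1-\mathbf 1\|_2^2+\sum_{h=1}^m|\beta_h|\tilde e_h^2\Big]\le\frac{C\Lambda mJ}N.$$
By (17) and the triangle inequality, $\mathbb Ee_h\le\mathbb E\tilde e_h+2\sqrt{8/(\eta J)}$. Our choice of $J$ makes both $mJ/N$ and $1/(\eta J)$ at most $2\eta^2\sqrt m$. Cauchy–Schwarz therefore gives
$$\mathbb E\Big[\frac1N\|D\mathbf 1-\mathbf 1\|_1+\sum_{h=1}^m|\beta_h|e_h\Big]\le C\sqrt\Lambda\,m^{1/4}\eta.$$
Combining this with (14) and (16) proves the bound $C\Lambda(t_m+m^{1/4}\eta)$.

**The class $\mathcal F_q$.** Here $|\beta_m|\le m^{-1/q}$, so
$$t_m\le|\beta_m|^{1-q}\sum_h|\beta_h|^q\le m^{1-1/q}.$$
Take $m=\lceil\eta^{-4q/(4-3q)}\rceil$. Both $t_m$ and $m^{1/4}\eta$ are then at most $2\zeta^{(1-q)/(48-36q)}$. This exponent is strictly greater than $(1-q)/48$, so the logarithm can be absorbed into $C_q$. ∎

## 6. Limits on the exponent

This section proves Theorem 1. "Polynomial" means polynomial in the parameter $k$ of Assumption 2. We work on $[0,1]^d$ through the change of variable $y=(x+\mathbf 1)/2$. A procedure reads only polynomially many bits of each response, so the normal responses below can be simulated with negligible error in total variation.

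### 6.1 Random designs

Fix the secret $s$. To encrypt a bit $b$, draw a pair as in Assumption 2 and add $b\lfloor Q/2\rfloor$ to its last entry modulo $Q$. Call the result $(a,a_0)$, and write these $k+1$ residues in binary as a zero-one vector $z$.

The real number $(a_0-a\cdot s)/Q$ is a linear form $\omega\cdot z$ with $\|\omega\|_1\le2Q(k+1)$. Modulo one, it lies within $1/8$ of $b/2$. Fix a smooth $1$-periodic function $\chi$ with $|\chi|\le1$ that equals $1$ within $3/16$ of $0$ and equals $-1$ within $3/16$ of $1/2$. With $\xi=1/(32Q(k+1))$,
$$\chi(\omega\cdot z')=(-1)^b\quad\text{whenever } z \text{ encrypts } b\text{ and }\|z'-z\|_\infty\le\xi.\tag{18}$$

We use the following consequence of Assumption 2.

> (∗) No polynomial-time algorithm, given encryptions of known random bits, can guess the random bit in a fresh encryption with probability tending to one.

Indeed, if the encryptions were formed from uniform pairs, the fresh one would be independent of its bit. The guess would then be correct with probability $1/2$, and checking it would distinguish the two kinds of pairs.

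For part (b), let $P$ be the law of an encryption of a random bit, and let $f^\star=c\,\chi(\omega\cdot z)$. For a suitable inverse polynomial $c$ not depending on $s$, this is a one-term member of $\mathcal F_q$. By (18), a random design can be simulated from encryptions of known bits. If a positive exponent were attainable, some polynomial $n$ would make the risk $o(c^2)$. The sign of $\hat f$ would then contradict (∗).

### 6.2 Chosen designs

Assumption 2 implies that one-way functions exist. Consequently there is a stateless polynomial-time signature scheme with the following properties ([24]; [17, Section 6.4]). Verification is deterministic and accepts all honest signatures. A polynomial-time algorithm that sees the public key and signatures of messages of its choice has negligible probability of producing an accepted signature of any other message.

**Verification by linear equations.** Fix the keys, and write the verifier for messages $z$ as a polynomial-size circuit of NAND gates. For bits $w_1,w_2,w_3$, the relation $w_3=\mathrm{NAND}(w_1,w_2)$ holds exactly when
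$$w_1+w_2+2w_3-w_4-2=0$$
for some bit $w_4$. Let $y\in\{0,1\}^d$ list the message $z$, the signature, the gate values and these auxiliary bits. The dimension $d$ is polynomial.

Call $y$ *valid* if it satisfies all the gate equations and its output bit is one. These conditions have the form $\ell_i(y)=0$ for at most $d$ affine functions with integer coefficients. Each $\ell_i$ is $5$-Lipschitz in the supremum norm and satisfies $|\ell_i|\le3$ on $[0,1]^d$. Let $P$ be the law of the valid vertex obtained by encrypting a random bit and signing the result.

**A window around the valid vertices.** With $H=\lceil k/\xi^2\rceil$, define
$$V(y)=\prod_{j=1}^d\cos^{2H}(\pi y_j)\prod_i\cos^{2H}\big(\pi\ell_i(y)/6\big),\qquad f(y)=\chi(\omega\cdot z)V(y),$$
where $z$ denotes the message block of $y$. At valid vertices $V=1$.

Suppose $y\in[0,1]^d$ is not within $\xi$ of a valid vertex in the supremum norm. Then either some $y_j$ lies in $(\xi,1-\xi)$, or $y$ is within $\xi$ of an invalid vertex. In the second case some $|\ell_i(y)|\ge1-5\xi\ge6\xi$. In both cases,
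$$|f(y)|\le V(y)\le\cos^{2H}(\pi\xi)\le e^{-H\pi^2\xi^2}\le e^{-k}.\tag{19}$$

**Variation of $f$.** Each factor of $V$ is a convex combination of functions $e^{\mathrm i(\nu\cdot y+\varphi)}$ with $\|\nu\|_1\le2\pi H$. So $V$ is a convex combination of such functions with $\|\nu\|_1\le4\pi Hd$. Multiply by the rapidly converging Fourier series of $\chi$, take real parts, and return to the variable $x$. This gives
$$f=\sum_hc_h\cos(\nu_h\cdot x+\varphi_h),\qquad\sum_h|c_h|(1+\|\nu_h\|_1)^2\le\mathrm{poly}(k).$$

Put $\mathrm{ramp}_t(a)=(a-t)_+-(-t)_+$. Every twice continuously differentiable $\psi$ satisfies, on $[-1,1]$,
$$\psi(a)=\psi(0)+\psi'(-1)\,\mathrm{ramp}_{-1}(a)+\int_{-1}^1\psi''(t)\,\mathrm{ramp}_t(a)\,dt.$$
Apply this to each cosine. There is then a polynomial $W$, not depending on $s$ or the keys, such that $f/W$ is a constant plus a signed mixture of functions $\mathrm{ramp}_t(\theta\cdot x)$ with $\|\theta\|_1\le1$. The magnitude of the constant and the total mass of the mixture sum to at most one.

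**A finite network.** Sample $m$ ramps independently from this mixture. Each is bounded by one and is $1$-Lipschitz in the supremum norm. Hoeffding's inequality on a grid of mesh $1/m$ shows that some resulting $m$-term network $f_m\in\mathcal F_1$ satisfies
$$\sup_{[-1,1]^d}|f_m-f/W|\le\epsilon_m:=C\sqrt{d\log(2m)/m}.\tag{20}$$
By Hölder's inequality, $f^\star=cf_m$ belongs to $\mathcal F_q$ whenever $0<c\le(m+1)^{1-1/q}$.

Suppose that some $\alpha>2(1-q)/(2-q)$ is attainable. Choose $\gamma$ with $(2/q-2)/\alpha<\gamma<2/q-1$. For an integer $A$, set
$$m=k^A-1,\qquad c=k^{-\lceil A(1/q-1)\rceil},\qquad n=k^{\lceil A\gamma\rceil}.$$
The polynomials $d$ and $W$ do not depend on $A$. Both $\gamma+1-2/q$ and $2/q-2-\alpha\gamma$ are negative. Hence, for a sufficiently large fixed $A$, as $k\to\infty$,
$$W\epsilon_m\to0,\qquad nc^2\epsilon_m^2\to0,\qquad C_0d^{C_0}n^{-\alpha}W^2/c^2\to0.\tag{21}$$

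At a fresh point from $P$ with hidden bit $b$, the first limit gives $(-1)^bf^\star\ge c/(2W)$ for large $k$. By the third limit and Markov's inequality, the sign of $\hat f$ recovers $b$ with probability tending to one.

**Simulating the responses.** It remains to run the procedure without knowing $s$. Generate the signature keys. Form the unlabeled sample by signing the given encryptions $z_i$ of known bits $b_i$. Answer a request at $y$ with a normal variable of variance one and mean
$$\begin{cases}c(-1)^{b_i}V(y)/W,&\text{if the message block of }y\text{ is within }\xi\text{ of some }z_i,\\0,&\text{otherwise.}\end{cases}$$
After the last request, sign the fresh encryption and evaluate $\hat f$ at the corresponding vertex. All of this takes polynomial time.

We compare this simulation with the true experiment in two steps. First replace $f^\star$ by $cf/W$. By (20) and the chain rule, the Kullback–Leibler divergence between the two adaptive experiments is at most $nc^2\epsilon_m^2/2$, which tends to zero.

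Next compare $cf/W$ with the simulated mean. In the first case above they agree, by (18). In the second case they differ by at most $e^{-k}$, by (19), unless $y$ is within $\xi$ of a valid vertex. The message of such a vertex differs from every $z_i$, so rounding $y$ would forge a signature. The simulation uses the signing key only to obtain signatures, so it makes such a request with negligible probability. Until it does, the two experiments can be coupled to agree except with probability at most $ne^{-k}$.

The simulation therefore recovers $b$ with probability tending to one. This contradicts (∗) and proves part (a). ∎

## 7. Proofs of the lemmata

**Lemma 1.** *Suppose $\rho\le1/2$, and let $F$ be given by (12). Then $\mathbb E\kappa^2\le C\eta^{12}$.*

*Proof.* We first bound the bias of a probe at a point $p$ with $\|p\|_\infty\le1+\delta$. Condition on $X_1',\dots,X_n'$. Each coordinate of $Z$ in (8) is centered normal with variance at most one. Also $\theta_h\cdot Z$ is centered normal with variance $\hat s_h^2=n^{-1}\sum_t(\theta_h\cdot X_t')^2$.

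Since $(1-\rho)(1+\delta)\le1-\rho/2$, the expected displacement of any coordinate under $T$ is at most
$$\mathbb E(\eta|g|-\rho/2)_+\le\eta e^{-\Lambda/2}\le\sqrt\zeta.$$
Because $\sum_h|\beta_h|\|\theta_h\|_1\le1$, removing $T$ changes the mean response by at most $\sqrt\zeta$, where (1) defines $f^\star$ outside the cube. The mean of the probe is therefore within
$$b_0=\sqrt\zeta+\sum_{h\ge1}|\beta_h||\hat s_h-s_h|$$
of $F(p)$.

If $\bar s_h>0$, then $|\theta_h\cdot X|\le1$ gives
$$\mathbb E(\hat s_h-\bar s_h)^2\le\operatorname{Var}(\hat s_h^2)/\bar s_h^2\le1/n\le\zeta.$$
If $\bar s_h=0$, then $\hat s_h=0$ almost surely. Since also $|\bar s_h-s_h|\le\sqrt\zeta$, we conclude that $(\mathbb Eb_0^2)^{1/2}\le3\sqrt\zeta$.

Now fix $(i,j)$ and condition on the anchors as well. The pairs $(X_t,\Delta_{ijt})$, $t\le M$, are independent and identically distributed, and $\mathbb E\Delta_{ijt}^2\le8/\delta^2$. Let $\mu$ be their regression function, and write $K_{ij}=K(\cdot\,;u_i,u_j)$. Taylor's theorem and (13), averaged over $\lambda$, give
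$$|\mu(x)-K_{ij}(x)|\le\frac\delta2\sum_{h\ge1}|\beta_h|\frac{(\theta_h\cdot u_i)^2+(\theta_h\cdot x)^2}{\tau_h}+\frac{2b_0}\delta.$$
Since $\mathbb E(\theta_h\cdot X)^4\le s_h^2$, Minkowski's inequality gives, unconditionally,
$$\big(\mathbb E\|\mu-K_{ij}\|^2\big)^{1/2}\le\frac\delta\eta+\frac{6\sqrt\zeta}\delta\le7\eta^6.\tag{22}$$

We have $\|G(u_i,u_j)\|_1\le1$, so $K_{ij}\in\mathcal A$. Let $\mathbb G$ denote the empirical mean over $t\le M$ minus the conditional expectation. Write $x^{(1)},\dots,x^{(d)}$ for the coordinates and set $x^{(0)}=1$. The definition of $\hat K_{ij}$ implies
$$\|\hat K_{ij}-\mu\|^2\le\|K_{ij}-\mu\|^2+\eta^{12}+2\sup_{a\in\mathcal A}|\mathbb G(a^2-2\Delta a)|.$$
The supremum is at most
$$4\max_{r,r'}|\mathbb G(x^{(r)}x^{(r')})|+4\max_r|\mathbb G(\Delta x^{(r)})|.$$

For $k$ functions with a common envelope $U$, symmetrization and the sub-Gaussian maximal inequality bound the expected maximum of $|\mathbb G|$ by $2\sqrt{2\log(2k)\,\mathbb EU^2/M}$. The expected supremum is thus at most
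$$C\delta^{-1}\sqrt{\log(ed)/M}\le C\eta^{-7}\eta^{19}=C\eta^{12}.$$
With (22), this gives $\mathbb E\|\hat K_{ij}-K_{ij}\|^2\le C\eta^{12}$. The targets are independent of $\hat K_{ij}$ and the anchors, so averaging over $(i,j)$ proves the lemma. ∎

**Lemma 2.** *Let $0<\tau\le1$. There is a map $\Phi$ from $[-1,1]$ into a Hilbert space with*
$$\|\Phi(a)\|^2\le C\log(2/\tau),\qquad\|\Phi(a)-\Phi(a')\|^2\le2|a-a'|/\tau,$$
*and with the following property. Suppose $g$ is continuously differentiable on $[-1,1]$, $|g|\le1$, and $|g'(a)|\le6/(\tau+|a-b|)$ for some $b\in[-1,1]$. Then $g(a)=\langle\Phi(a),\gamma\rangle$ for a vector $\gamma$ with $\|\gamma\|^2\le C\log(2/\tau)$.*

*Proof.* Let $\ell_j=2^j\tau$ for $0\le j\le j_*$, where $j_*$ is the least integer with $\ell_{j_*}\ge2$. Let $\Phi(a)$ be the direct sum over $j$ of the following elements of $L^2(\mathbb R)$:
$$\Phi^j(a)(t)=\ell_j^{-1/2}e^{(t-a)/\ell_j}\,\mathbb I\{t\le a\}.$$
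Direct integration gives $\langle\Phi^j(a),\Phi^j(a')\rangle=\frac12e^{-|a-a'|/\ell_j}$. Hence $\|\Phi(a)\|^2=(j_*+1)/2$ and
$$\|\Phi(a)-\Phi(a')\|^2\le\sum_j\frac{|a-a'|}{\ell_j}\le\frac{2|a-a'|}\tau.$$

Let $w(t)=\min\{1,(2-|t|)_+\}$. Put $w_0(t)=w(t/\ell_0)$ and $w_j(t)=w(t/\ell_j)-w(t/\ell_{j-1})$ for $1\le j\le j_*$. These functions sum to one on $[-2,2]$, and they satisfy $|w_j|\le1$ and $|w_j'|\le2/\ell_j$. On the support of $w_j$ we have $|t|\le2\ell_j$ and $\tau+|t|\ge\ell_j/2$.

Extend $g$ continuously by constants outside $[-1,1]$, and set $g_j(t)=g(t)w_j(t-b)$. Then $|g_j|\le1$ and $|g_j'|\le14/\ell_j$ almost everywhere, and $g_j$ is supported in an interval of length $4\ell_j$. Thus $\gamma^j=\ell_j^{1/2}(g_j'+g_j/\ell_j)$ has squared norm at most $900$. Moreover,
$$\langle\Phi^j(a),\gamma^j\rangle=\int_{-\infty}^a\frac d{dt}\Big(e^{(t-a)/\ell_j}g_j(t)\Big)dt=g_j(a).$$
Summing over $j$ shows that $\gamma=\bigoplus_j\gamma^j$ has the required properties. ∎

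**Lemma 3.** *Let $\Psi$ take values in a Euclidean space of dimension $r$, with $\|\Psi\|^2\le b$. Let $u_1,\dots,u_N,x_1,\dots,x_N$ be independent draws from $P$. There is a contraction $D$, depending on these points, such that*
$$\mathbb E\,\frac1N\sum_l\Big\|\sum_iD_{li}\Psi(u_i)-\Psi(x_l)\Big\|^2\le\frac{4br}N.$$

*Proof.* Restricting to the range of $\Sigma=\mathbb E\Psi\Psi^{\mathsf T}$, we may assume that $\Sigma$ is invertible. Let $B_u$ be the matrix with rows $N^{-1/2}\Psi(u_i)^{\mathsf T}$, and let $\Sigma_u=B_u^{\mathsf T}B_u$. In the polar decomposition $B_u=U_u\Sigma_u^{1/2}$, the factor $U_u$ is a partial isometry and $U_u^{\mathsf T}B_u=\Sigma_u^{1/2}$. Define $B_x$, $\Sigma_x$ and $U_x$ in the same way.

Take $D=U_xU_u^{\mathsf T}$. This is a contraction, and the quantity inside the expectation is
$$\|DB_u-B_x\|_F^2=\|U_x(\Sigma_u^{1/2}-\Sigma_x^{1/2})\|_F^2\le2\|\Sigma_u^{1/2}-\Sigma^{1/2}\|_F^2+2\|\Sigma_x^{1/2}-\Sigma^{1/2}\|_F^2.$$

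Let $(\mu_i,v_i)$ and $(\nu_j,w_j)$ be the eigenvalues and orthonormal eigenvectors of $\Sigma_u$ and $\Sigma$. Then
$$\|\Sigma_u^{1/2}-\Sigma^{1/2}\|_F^2=\sum_{i,j}(\sqrt{\mu_i}-\sqrt{\nu_j})^2(v_i\cdot w_j)^2\le\sum_{i,j}\frac{(\mu_i-\nu_j)^2}{\nu_j}(v_i\cdot w_j)^2=\|(\Sigma_u-\Sigma)\Sigma^{-1/2}\|_F^2.$$
The last matrix is an average of $N$ independent centered matrices. Its expected squared norm is at most
$$\frac1N\,\mathbb E\big[\|\Psi\|^2\,\Psi^{\mathsf T}\Sigma^{-1}\Psi\big]\le\frac{br}N.$$
The same bound holds for $\Sigma_x$, which completes the proof. ∎
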